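\documentclass[acmsmall,nonacm]{acmart}
\setcopyright{none}
\theoremstyle{acmplain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{acmdefinition}
\newtheorem{rem}[theorem]{Remark}
\usepackage{amsmath,stmaryrd,xspace}

\newcommand{\ExpTime}{\textsc{ExpTime}\xspace}
\newcommand{\NExpTime}{\textsc{NExpTime}\xspace}
\newcommand{\ExpSpace}{\textsc{ExpSpace}\xspace}
\newcommand{\NExpR}{\ensuremath{\textsc{NExp}_{\mathbb R}}\xspace}
\newcommand{\FOw}{\mathrm{FO}^2_w}
\newcommand{\hearts}{\heartsuit}
\newcommand{\Sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Real}{\mathbb R}
\newcommand{\Rat}{\mathbb Q}
\newcommand{\Ex}{\mathbb E}
\newcommand{\lk}{\mathsf{lk}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\ix}{\mathsf{ix}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Decidability Dichotomy for Two-Variable Probability Logic with Coalgebraic Modalities}
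\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that satisfiability is decidable in two-variable first-order logic, without equality but with nominals, extended with linear inequalities between probabilities of definable sets. Probabilities refer to a single discrete distribution on the domain, and coefficients may be polynomials in global probabilities. The problem is complete for nondeterministic exponential time over the reals. The upper bound is generic: it persists under adding any coalgebraic modalities whose strict one-step satisfiability problem is in \ExpTime, such as Presburger modalities or probabilistic modalities with polynomial inequalities. We then show that linearity is the exact boundary of decidability. A semialgebraic constraint on the probabilities seen from an element can be added without losing decidability if and only if it is semilinear. Finally, we show that finite satisfiability in the purely linear fragment is equivalent to Hilbert's tenth problem over the rationals.
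\end{abstract}

\maketitle

\section{Introduction}

Modal logics can carry a great deal of arithmetic at no cost in complexity. Kupke, Pattinson and Schr\"oder~\cite{KPS} prove that satisfiability under global assumptions stays in \ExpTime when states may impose Presburger constraints on their numbers of successors, or polynomial inequalities on their transition probabilities, even in the presence of nominals. Their generic theorem exploits that each state of a coalgebra has weights of its own. The arithmetic can be solved one state at a time, and no number passes from one state to another.

We ask how much arithmetic remains decidable in two-variable first-order logic, the classical extension of modal logic with converse, Boolean combinations of relations, and unguarded quantification. The standard notion of probability in this setting is the statistical one of Bacchus and Halpern~\cite{Bacchus,Halpern}. There is one distribution on the domain, and $w_y(\phi(x,y))$ is the probability that a random~$y$ is related to~$x$ by~$\phi$. Elements now share their arithmetic, because every pair is counted from both ends. The known results are discouraging. Statistical probability logic is undecidable with a single binary predicate~\cite{AH}, and two-variable logic with equality becomes undecidable when cardinality comparisons or percentages are added~\cite{GOR,BOPT}.

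Our first result is that the equality-free two-variable logic with \emph{linear} inequalities between such probabilities is nevertheless decidable. It is complete for \NExpR, the analogue of \NExpTime over the reals (Theorem~\ref{thm:main}). The logic may also contain nominals, polynomials in global probabilities, and all coalgebraic modalities covered by the theorem of Kupke et al. It thus includes their arithmetic hybrid logics with global assumptions. In the proof, we average a model over finitely many blocks, and then rebuild an exact discrete model from the real-valued averages by means of Euclid's algorithm.

Our second result is a dichotomy (Theorem~\ref{thm:dichotomy}). If we add a quantifier stating that a tuple of probabilities $w_y(\phi_1),\dots,w_y(\phi_k)$ lies in a fixed semialgebraic set~$S$, then the logic remains decidable \emph{exactly} when $S$ is semilinear. So linear and polynomial inequalities, which have the same complexity in modal logic, lie on opposite sides of decidability here. Allowing equality, a third variable, or comparisons between probabilities seen from different elements also leads to undecidability. Lastly, finite satisfiability of linear formulae is equivalent to Hilbert's tenth problem over~$\Rat$ (Theorem~\ref{thm:finite}).

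\paragraph{Organization} Section~\ref{sec:prelims} collects background, and Section~\ref{sec:logic} introduces the logic. We define finite abstractions of models in Section~\ref{sec:blocks} and turn them back into models in Section~\ref{sec:real}. The complexity bounds follow in Section~\ref{sec:complexity}. Section~\ref{sec:boundary} contains the dichotomy, and Section~\ref{sec:finite} treats finite models.

\paragraph{Related Work} Two-variable logic without arithmetic is \NExpTime-complete~\cite{GKV}. Abadi and Halpern~\cite{AH} prove decidability of the equality-free \emph{monadic} fragment of statistical probability logic, in a language that also quantifies over reals. Statistical description logics~\cite{PP} constrain the global proportions of concepts. The monodic fragments of Jung et al.~\cite{JLGS} concern subjective probabilities, i.e.\ distributions on possible worlds. To our knowledge, the decidability of the two-variable statistical fragment had not been determined.

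Closest to our work are the results on two-variable logics with integer arithmetic. Bednarczyk et al.~\cite{BOPT} prove that percentage quantifiers make finite satisfiability undecidable, and that the guarded two-variable fragment with local Presburger constraints is decidable. Benedikt, Lu and Tan~\cite{BLT} show that finite satisfiability in the latter is \ExpTime-complete. Our decidable logic is unguarded, and trades equality and integer counts for real weights. In another direction, Hausmann and Schr\"oder~\cite{HS} extend the one-step method to fixpoint logics. We use modalities as binders in the manner of coalgebraic predicate logic~\cite{LPSS}.

Several ingredients come from elsewhere. Averaging over a partition is the stepping operator of graph limit theory~\cite{Lovasz}. Multiplication by double counting is familiar from undecidability proofs for cardinality constraints, cf.~\cite{BOPT}. Hatami and Norine~\cite{HN} obtain undecidability from the integrality of extremal graph densities. The extremal inequality we use is a variant, with ties, of the classical count of cyclic triples in a tournament~\cite{KBS}. Miltzow and Schmiermann~\cite{MS} approximate squaring by the Taylor expansion of a curved constraint.

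\section{Preliminaries}\label{sec:prelims}

A \emph{distribution} on a set $D$ is a map $\mu\colon D\to[0,1]$ with $\sum_a\mu(a)=1$. We write $\mu(A)=\sum_{a\in A}\mu(a)$ and $\supp\mu=\{a\mid\mu(a)>0\}$. A \emph{space} is a countable set with a distribution of full support. Finite products of spaces carry the product distribution and are again spaces.

We fix a set functor $T$ and a set $\Lambda$ of modalities. Each $n$-ary $\hearts\in\Lambda$ is interpreted by a \emph{predicate lifting}, i.e.\ by maps $\Sem{\hearts}_X\colon(\mathcal PX)^n\to\mathcal P(TX)$ such that
\begin{equation}\label{eq:nat}
Tf(t)\in\Sem{\hearts}_Y(B_1,\dots,B_n)\iff t\in\Sem{\hearts}_X(f^{-1}[B_1],\dots,f^{-1}[B_n])
\end{equation}
for all $f\colon X\to Y$ and $t\in TX$. A \emph{one-step pair} $(\psi,\eta)$ consists of a conjunction $\psi$ of possibly negated atoms $\hearts(v_1,\dots,v_n)$ in which no propositional variable occurs twice, and a set $\eta$ of Boolean valuations of these variables. It is \emph{satisfiable} if some $t\in T\eta$ satisfies $\psi$ when each variable~$v$ denotes $\{\kappa\in\eta\mid\kappa(v)=\top\}$. In the \emph{strict one-step satisfiability problem}, only $|\psi|$ counts as input size. This problem is in \ExpTime for Presburger modal logic over multigraphs and for probabilistic modal logic with polynomial inequalities~\cite{KPS}. The logic without modalities corresponds to $\Lambda=\emptyset$ and $TX=\{*\}$.

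We write \NExpR for the class of languages accepted in exponential time by a real RAM that can guess real numbers, and add, subtract, multiply and compare them at unit cost. It coincides with the class succ-$\exists\Real$ and lies between \NExpTime and \ExpSpace~\cite{ZBL,BDLZ}.

\begin{fact}[\cite{ZBL,BDLZ}]\label{fact:succ}
The following problem is \NExpR-complete under polynomial-time reductions. Given Boolean circuits $C_0,\dots,C_6\colon\{0,1\}^N\to\{0,1\}^N$, decide whether there are reals $v_i\in[-\frac18,\frac18]$, for $i\in\{0,1\}^N$, such that for all $j\in\{0,1\}^N$,
\[
v_{C_0(j)}=\tfrac18,\qquad v_{C_1(j)}+v_{C_2(j)}=v_{C_3(j)},\qquad v_{C_4(j)}\,v_{C_5(j)}=v_{C_6(j)}.
\]
\end{fact}

By a \emph{semialgebraic} set we mean a subset of $\Real^k$ that is definable without parameters in the ordered field of reals. A set is \emph{semilinear} if it is a finite Boolean combination of affine half-spaces with real coefficients. We use Tarski's theorems that the theory of the reals is decidable and that the real algebraic numbers form an elementary subfield~\cite{BCR}. We also use that it is undecidable whether an integer polynomial has a zero in the non-negative, or in the positive, integers~\cite{Mat}.

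\section{Two-Variable Probability Logic}\label{sec:logic}

The \textbf{syntax} of the logic $\FOw(\Lambda)$ has two variables $x,y$, unary predicates~$A$, and binary predicates~$R$. Some unary predicates are designated as \emph{nominals}. There is no equality symbol. We write $\phi^*$ for the result of exchanging $x$ and $y$ throughout~$\phi$, and define the following by simultaneous recursion.
\begin{itemize}
\item \emph{Formulae} $\phi$ are Boolean combinations of atoms $R(x,y)$ and $R(y,x)$, $x$-formulae, and $y$-formulae.
\item \emph{Global terms} $g$ are polynomials with rational coefficients in expressions $w(\phi)$.
\item The \emph{$x$-formulae} are $A(x)$, $R(x,x)$, $\exists y.\,\phi$, $\hearts_y(\phi_1,\dots,\phi_n)$ for $n$-ary $\hearts\in\Lambda$, and the \emph{constraints}
\[
g_0+g_1\cdot w_y(\phi_1)+\dots+g_n\cdot w_y(\phi_n)\ge0\qquad(n\ge1).
\]
\item The \emph{$y$-formulae} are the formulae $\chi^*$ where $\chi$ is an $x$-formula.
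\end{itemize}
Numbers are written in binary. Universal quantifiers, equations, strict inequalities, and comparisons between global terms are abbreviations. A formula is \emph{linear} if it contains no modalities and all its global terms are rational numbers.

For the \textbf{semantics}, a \emph{model} consists of a set $D$, a distribution $\mu$ on $D$, a coalgebra structure $\gamma\colon D\to TD$, and an interpretation of the predicates in which nominals denote singletons. Elements of mass~$0$ are allowed. Formulae are evaluated at pairs $(a,b)\in D^2$, which give the values of $(x,y)$. Writing $\Sem{\phi}_a=\{b\mid(a,b)\models\phi\}$, we let $w_y(\phi)$ denote $\mu(\Sem{\phi}_a)$ and let $w(\phi)$ denote $\sum_a\mu(a)\mu(\Sem{\phi}_a)$. Moreover,
\[
(a,b)\models\hearts_y(\phi_1,\dots,\phi_n)\iff\gamma(a)\in\Sem{\hearts}_D(\Sem{\phi_1}_a,\dots,\Sem{\phi_n}_a).
\]
The remaining clauses are standard. The truth of an $x$-formula depends only on~$a$, and $\chi^*$ holds at $(a,b)$ iff $\chi$ holds at $(b,a)$. A formula is \emph{satisfiable} if it holds at some pair in some model.

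\begin{example}\label{ex:prod}
\begin{enumerate}
\item With $K$ read as `knows' and $A$ as `smokes', the constraint
\[
w_y(K(y,x)\land A(y))>w_y(K(y,x)\land\neg A(y))
\]
says that most people who know $x$ smoke. The constraint
\[
w_y(K(x,y)\land A(y))=w(A(x))\cdot w_y(K(x,y))
\]
says that being known by $x$ is independent of smoking.
\item Linear formulae can multiply. Let $\mathsf{Prod}(A,B,C)$ be the formula
\[
\forall x.\,\bigl(A(x)\to w_y(R(x,y))=w_y(B(y))\bigr)\ \land\ \forall y.\,w_x(A(x)\land R(x,y))=w_x(C(x)),
\]
with $R$ fresh. Computing $w(A(x)\land R(x,y))$ from either end shows that it implies $\mu(A)\mu(B)=\mu(C)$. Hence $\mathsf{Prod}(A,A,C)\land w_y(C(y))=\frac12$ forces $\mu(A)=1/\sqrt2$.
\end{enumerate}
\end{example}

\begin{rem}
Coalgebraic hybrid logic embeds by the standard translation. A modality $\hearts$ becomes $\hearts_y$ or $\hearts_x$, an operator $@_o\phi$ becomes $\exists y.\,(o(y)\land\phi(y))$, and a global assumption is quantified universally. The weights recorded in $\gamma(a)$ belong to $a$ alone. They should be distinguished from~$\mu$, which all elements share.
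\end{rem}

\section{Block Models}\label{sec:blocks}

We \emph{fix a formula $\phi_0$ to be checked for satisfiability}. Let $\Sigma$ consist of all $x$-formulae $\chi$ such that $\chi$ or $\chi^*$ occurs in $\phi_0$, possibly inside a term, together with $R(x,x)$ for every binary predicate $R$ of~$\phi_0$. A \emph{type} is a subset of~$\Sigma$. A \emph{link} is a set of atoms $R(x,y)$, $R(y,x)$ with $R$ occurring in~$\phi_0$. Exchanging the variables gives an involution $\lambda\mapsto\lambda^*$ on links.

A \emph{$\Sigma$-formula} is a Boolean combination of such atoms and of formulae $\chi,\chi^*$ with $\chi\in\Sigma$. Both $\phi_0$ and all arguments of members of $\Sigma$ are $\Sigma$-formulae. Given types $\pi,\pi'$ and a link~$\lambda$, we write $(\pi,\lambda,\pi')\models\phi$ if the $\Sigma$-formula $\phi$ evaluates to true when the atoms in~$\lambda$, the $\chi\in\pi$, and the $\chi^*$ with $\chi\in\pi'$ are taken to be true, and all others false.

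Suppose we are given a finite set $I$ of \emph{blocks}, a distribution $m$ on~$I$, types $\pi_i$, and distributions $\rho_{ij}$ on links, for $i,j\in I$. We think of $\rho_{ij}(\lambda)$ as the density of $\lambda$ between blocks $i$ and~$j$. Put
\[
N_i=\{(\lambda,j)\mid\rho_{ij}(\lambda)>0\},\qquad
W_i(\phi)=\sum_{j\in I}m_j\,\rho_{ij}\bigl(\{\lambda\mid(\pi_i,\lambda,\pi_j)\models\phi\}\bigr).
\]
Let $d_i$ be the link that contains $R(x,y)$ and $R(y,x)$ exactly when $R(x,x)\in\pi_i$.

We also associate a one-step pair $(\psi_i,\eta_i)$ to each block. Take a separate propositional variable for each argument position of each modal formula in~$\Sigma$. Then $\psi_i$ is the conjunction of the resulting atoms, each negated iff the modal formula is not in~$\pi_i$. A pair $(\lambda,j)\in N_i$ \emph{induces} the valuation that makes the variable for an argument $\phi$ true iff $(\pi_i,\lambda,\pi_j)\models\phi$. We let $\eta_i$ be the set of these valuations.

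\begin{definition}
The data $(I,m,\pi,\rho)$ form a \emph{block model} of $\phi_0$ if the following hold for all $i,j\in I$.
\begin{enumerate}
\item[(B1)] $\rho_{ji}(\lambda^*)=\rho_{ij}(\lambda)$ for all links $\lambda$.
\item[(B2)] $\rho_{ii}(d_i)>0$.
\item[(B3)] For each nominal $o$ of $\phi_0$ there is exactly one $k$ with $o(x)\in\pi_k$, and for this $k$ all $\rho_{kl}$ are point masses.
\item[(B4)] A formula $\exists y.\,\phi\in\Sigma$ is in $\pi_i$ iff $(\pi_i,\lambda,\pi_k)\models\phi$ for some $(\lambda,k)\in N_i$.
\item[(B5)] A constraint in $\Sigma$ is in $\pi_i$ iff it is true when each $w_y(\phi)$ is read as $W_i(\phi)$ and each $w(\phi)$ as $\sum_km_kW_k(\phi)$.
\item[(B6)] The one-step pair $(\psi_i,\eta_i)$ is satisfiable.
\item[(B7)] $(\pi_k,\lambda,\pi_l)\models\phi_0$ for some $k\in I$ and $(\lambda,l)\in N_k$.
\end{enumerate}
The block model is \emph{rational} if $m$ and all $\rho_{ij}$ take rational values.
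\end{definition}

Condition (B2) reflects discreteness: a random element coincides with an independent copy of itself with positive probability. Blocks of mass~$0$ carry densities just like the others, so that a single argument handles both probabilities and existential quantifiers.

\begin{lemma}[Averaging]\label{lem:avg}
If $\phi_0$ is satisfiable, then it has a block model with $2^{O(|\phi_0|^2)}$ blocks. If $\phi_0$ has a finite model with rational masses, then the block model can be taken to be rational.
\end{lemma}

\begin{proof}
Take a model of $\phi_0$. Let $\tp(a)$ be the set of members of $\Sigma$ true at~$a$, and $\lk(a,b)$ the link consisting of the atoms true at $(a,b)$. A $\Sigma$-formula $\phi$ holds at $(a,b)$ iff $(\tp(a),\lk(a,b),\tp(b))\models\phi$.

We put two elements into the same block if they have the same type, have the same link with each element named by a nominal of~$\phi_0$, and either both or neither have positive mass. This gives $2^{O(|\phi_0|^2)}$ non-empty blocks~$D_i$. Let $\pi_i$ be the common type of the elements of $D_i$, and $m_i=\mu(D_i)$.

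For all $i,j$ and every link realized in $D_i\times D_j$, mark both components of one pair that realizes it. Then each block has a finite non-empty set of marked elements. Let $\nu_i$ be the distribution $\mu/m_i$ on $D_i$ if $m_i>0$, and the uniform distribution on the marked elements of $D_i$ otherwise. In both cases $\nu_i$ is positive on the marked elements of~$D_i$, and we have $\mu=\sum_im_i\nu_i$. Let $\rho_{ij}$ be the distribution of $\lk(a,b)$ under $\nu_i\times\nu_j$. Then
\begin{equation}\label{eq:supp}
\supp\rho_{ij}=\{\lk(a,b)\mid a\in D_i,\ b\in D_j\}.
\end{equation}
Condition (B1) is clear. Conditions (B2), (B4) and (B7) follow from~\eqref{eq:supp}, since $\lk(a,a)=d_i$ for $a\in D_i$. An element named by a nominal forms a block on its own and has constant link with every block, which gives (B3).

For (B5), we have
\[
W_i(\phi)=\sum_{a\in D_i}\nu_i(a)\,\mu(\Sem{\phi}_a).
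\]
Hence $\sum_km_kW_k(\phi)$ is the value of $w(\phi)$ in the model, and all global terms keep their values. A constraint is affine in the terms $w_y(\phi)$. So its left-hand side, read as in (B5), is the $\nu_i$-average of its values at the elements of~$D_i$. These values are all non-negative if the constraint is in~$\pi_i$, and all negative otherwise, and the same then holds for their average.

For (B6), pick $a\in D_i$. By~\eqref{eq:supp}, we have a map $f\colon D\to\eta_i$ that sends $b\in D_j$ to the valuation induced by $(\lk(a,b),j)$. The preimage under $f$ of the extension of the variable for an argument $\phi$ is $\Sem{\phi}_a$. So $Tf(\gamma(a))$ satisfies $\psi_i$ by~\eqref{eq:nat}.

The claim on rationality is immediate from the construction.
\end{proof}

\section{Realization}\label{sec:real}

To obtain a model from a block model, we must replace fractional densities by actual relations, in such a way that \emph{every} element sees exactly the prescribed densities. On the unit interval one could use addition modulo~$1$. Our distributions, however, have to be discrete, while the densities may be irrational by Example~\ref{ex:prod}. The next lemma resolves this.

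\begin{lemma}\label{lem:euclid}
For every distribution $\rho$ on a finite set $K$, there are a space $(E,\nu)$ and a symmetric map $c\colon E\times E\to K$ such that $c(e,\cdot)$ has distribution $\rho$ for every $e\in E$. If $\rho$ is rational, then $E$ is finite. If $\rho$ is a point mass, then $E$ is a singleton.
\end{lemma}

\begin{proof}
First let $K=\{0,1\}$ and $\alpha=\rho(1)$. We run the subtractive Euclidean algorithm from $(u_0,v_0)=(\alpha,1-\alpha)$. Step $n$ creates a point $n$ with a mass $\nu(n)$ and a bit $b_n$, as follows.
\begin{itemize}
\item If $0<u_n\le v_n$, put $\nu(n)=u_n$, $b_n=1$, and $(u_{n+1},v_{n+1})=(u_n,v_n-u_n)$.
\item If $0<v_n<u_n$, put $\nu(n)=v_n$, $b_n=0$, and $(u_{n+1},v_{n+1})=(u_n-v_n,v_n)$.
\item If $u_n=0$ or $v_n=0$, put $\nu(n)=u_n+v_n$, let $b_n=1$ iff $v_n=0$, and stop.
\end{itemize}
All masses are positive. The points before $n$ have total mass $1-u_n-v_n$, and those among them with bit $0$ have total mass $\alpha-u_n$.

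The algorithm stops if $\alpha$ is rational, and it stops at once if $\alpha\in\{0,1\}$. Suppose that it runs forever. The masses $\min(u_n,v_n)$ are summable, so one of the non-increasing sequences $u_n,v_n$ tends to~$0$. If the other had a positive limit, then the first would eventually be constant and positive, which is impossible. So both tend to~$0$. In all cases, $\nu$ is a distribution and the points from $n$ onwards have total mass $u_n+v_n$.

Put $c(n,n)=b_n$, and $c(n,k)=1-b_{\min(n,k)}$ for $k\neq n$. We compute the mass of $\{k\mid c(n,k)=1\}$. The points $k<n$ contribute $\alpha-u_n$. Of the remaining points, only $n$ contributes if $b_n=1$, and exactly the points $k>n$ contribute if $b_n=0$. In both cases their contribution is~$u_n$, so the total is~$\alpha$.

For general $K$, let $\supp\rho=\{k_1,\dots,k_r\}$. Apply the first case to each of the numbers
\[
\alpha_s=\rho(k_s)/\rho(\{k_s,\dots,k_r\}),
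\]
obtaining $(E_s,c_s)$. On $E=\prod_sE_s$, let $c(e,e')=k_s$ for the least $s$ with $c_s(e_s,e'_s)=1$. Such an $s$ exists because $\alpha_r=1$. For fixed~$e$, the events $c_s(e_s,e'_s)=1$ are independent, so $c(e,\cdot)$ has distribution~$\rho$.
\end{proof}

Within a single block, we additionally have to respect converses and the diagonal.

\begin{lemma}\label{lem:diag}
Let $\rho$ be a distribution on links that is invariant under~$*$, and let $d=d^*$ be a link with $\rho(d)>0$. Then there are a space $E$ and a map $c$ from $E\times E$ to links such that $c(e,e)=d$, $c(e',e)=c(e,e')^*$, and $c(e,\cdot)$ has distribution $\rho$, for all $e,e'\in E$. If $\rho$ is rational, then $E$ is finite. If $\rho$ is a point mass, then $E$ is a singleton.
\end{lemma}

\begin{proof}
The case of a point mass is trivial. Otherwise, choose $n\ge2$ with $1/n\le\rho(d)$ and write $\rho=\frac1n[d]+(1-\frac1n)\rho'$, where $[d]$ is the point mass at~$d$. Then $\rho'$ is a $*$-invariant distribution. Let $(E',c')$ be as given by Lemma~\ref{lem:euclid} for~$\rho'$. On $E=\{1,\dots,n\}\times E'$, with the uniform distribution on the first factor, put
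\[
c((k,e),(l,e'))=\begin{cases}d&\text{if }k=l\\c'(e,e')&\text{if }k<l\\c'(e,e')^*&\text{if }k>l.\end{cases}
\]
The condition on converses holds because $c'$ is symmetric. Both $c'(e,\cdot)$ and $c'(e,\cdot)^*$ have distribution~$\rho'$, so $c((k,e),\cdot)$ has distribution~$\rho$.
\end{proof}

\begin{lemma}[Realization]\label{lem:real}
If $\phi_0$ has a block model, then it has a countable model. If the block model is rational, then $\phi_0$ has a finite model.
\end{lemma}

\begin{proof}
Order $I$ linearly. For $i<j$, let $(E_{ij},c_{ij})$ be given by Lemma~\ref{lem:euclid} for $\rho_{ij}$, and put $E_{ji}=E_{ij}$. Let $(E_{ii},c_{ii})$ be given by Lemma~\ref{lem:diag} for $\rho_{ii}$ and~$d_i$; that lemma applies by (B1) and (B2). Let $(D_i,\nu_i)$ be the product space $\prod_{j\in I}E_{ij}$. The domain $D$ is the disjoint union of the~$D_i$, with $\mu(a)=m_i\nu_i(a)$ for $a\in D_i$. It is finite if the block model is rational.

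For $a\in D_i$ and $b\in D_j$, put $\ell(a,b)=c_{ij}(a_j,b_i)$ if $i\le j$, and $\ell(a,b)=\ell(b,a)^*$ if $i>j$. Then $\ell(b,a)=\ell(a,b)^*$ for all $a,b$, and $\ell(a,a)=d_i$ for $a\in D_i$. By (B1) and the symmetry of the $c_{ij}$ for $i<j$, we have:
\begin{equation}\label{eq:rows}
\text{for every $a\in D_i$ and every $j$, the map $\ell(a,\cdot)$ has distribution $\rho_{ij}$ on $(D_j,\nu_j)$.}
\end{equation}
Since $\nu_j$ has full support, it follows that
\begin{equation}\label{eq:links}
\{(\ell(a,b),j)\mid j\in I,\ b\in D_j\}=N_i\qquad\text{for every }a\in D_i.
\end{equation}

Let $R$ hold of $(a,b)$ iff $R(x,y)\in\ell(a,b)$, so that $\lk(a,b)=\ell(a,b)$. Let $A$ hold of $a\in D_i$ iff $A(x)\in\pi_i$. By (B3), every nominal of $\phi_0$ holds in exactly one block, and this block is a product of singletons. Symbols that do not occur in $\phi_0$ are interpreted arbitrarily.

To define $\gamma$, use (B6) to pick $t_i\in T\eta_i$ satisfying~$\psi_i$. For $a\in D_i$, equation~\eqref{eq:links} provides a map $h_a\colon\eta_i\to D$ such that, whenever $h_a(\kappa)=b\in D_j$, the pair $(\ell(a,b),j)$ induces~$\kappa$. Put $\gamma(a)=Th_a(t_i)$.

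We show by induction on $\chi\in\Sigma$ that $\chi$ holds at $a\in D_i$ iff $\chi\in\pi_i$. This is clear for $A(x)$, and for $R(x,x)$ it follows from $\ell(a,a)=d_i$. In the other cases, the inductive hypothesis yields for every argument $\phi$ of $\chi$, all $k,l\in I$, and all $a'\in D_k$, $b\in D_l$ that
\[
(a',b)\models\phi\iff(\pi_k,\ell(a',b),\pi_l)\models\phi.
\]
The case $\exists y.\,\phi$ then follows from~\eqref{eq:links} and (B4). For constraints, \eqref{eq:rows} shows that $\mu(\Sem{\phi}_{a'})=W_k(\phi)$ for all $a'\in D_k$. So all terms have the values prescribed in (B5). For a modal formula, $h_a^{-1}[\Sem{\phi}_a]$ is the extension in $\eta_i$ of the variable for the argument~$\phi$. The claim then follows from~\eqref{eq:nat} and the choice of~$t_i$.

Finally, $\phi_0$ holds at some pair by (B7) and~\eqref{eq:links}.
\end{proof}

\section{Complexity}\label{sec:complexity}

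Type elimination is not available for block models, because the masses tie all blocks together. We guess the block model instead.

\begin{lemma}\label{lem:upper}
If one-step satisfiability for $\Lambda$ is decidable, then so is satisfiability in $\FOw(\Lambda)$. If the strict one-step satisfiability problem of $\Lambda$ is in \ExpTime, then satisfiability in $\FOw(\Lambda)$ is in \NExpR.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:avg} and~\ref{lem:real}, $\phi_0$ is satisfiable iff it has a block model with $2^{O(|\phi_0|^2)}$ blocks. There are finitely many choices of $I$, the types $\pi_i$, and the supports of the~$\rho_{ij}$. Each choice determines the one-step pairs in (B6), and turns the other conditions into a system of polynomial inequalities in the masses and densities. This proves decidability.

For the complexity bound, guess these data along with the exponentially many reals $m_i$ and $\rho_{ij}(\lambda)$. All conditions except (B6) are verified with exponentially many arithmetic operations and comparisons. Condition (B6) requires exponentially many one-step tests. In each of them, $\psi_i$ has polynomial size, so the test takes exponential time.
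\end{proof}

The real guesses account for the actual difficulty of the problem.

\begin{lemma}\label{lem:lower}
Satisfiability is \NExpR-hard already for linear formulae with one binary predicate and no nominals.
\end{lemma}

\begin{proof}
We reduce from the problem in Fact~\ref{fact:succ}. Substituting $v_i=(2z_i-1)/8$ and writing $z^r_j$ for $z_{C_r(j)}$, we ask for $z_i\in[0,1]$ such that for all~$j$,
\begin{equation}\label{eq:system}
z^0_j=1,\qquad 2z^1_j+2z^2_j-2z^3_j=1,\qquad 4z^4_jz^5_j=2z^4_j+2z^5_j+16z^6_j-9.
\end{equation}
We use $N$ unary predicates to give each element $a$ an index $\ix(a)\in\{0,1\}^N$. With one more unary predicate per gate, a universal formula of polynomial size ensures that each element carries the values of all circuits on its index. The conditions $\ix(y)=\ix(x)$ and $\ix(y)=C_r(\ix(x))$ are then Boolean formulae of polynomial size, which we write as $x\sim y$ and $x\rhd_ry$. Let $Z,A$ be fresh unary predicates, and abbreviate $t_r=2^Nw_y(x\rhd_ry\land Z(y))$. We require for all $x$ that
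\begin{gather*}
2^Nw_y(x\sim y)=1,\qquad t_0=1,\qquad 2t_1+2t_2-2t_3=1,\\
2^Nw_y(x\sim y\land A(y))=t_4,\qquad A(x)\to2^Nw_y(x\sim y\land R(x,y))=t_5,\\
4\cdot2^Nw_y(x\sim y\land A(y)\land R(y,x))=2t_4+2t_5+16t_6-9.
\end{gather*}

In a model, every non-empty index class has mass $2^{-N}$, so all $2^N$ classes are non-empty. Let $z_i$ be the conditional probability of $Z$ in class~$i$. Then $t_r$ has value $z^r_j$ throughout class~$j$, and the two linear equations in~\eqref{eq:system} hold. Consider the mass of the set of pairs $(a,b)\in R$ within class $j$ such that $a\in A$. Summing over $a$ gives $2^{-2N}z^4_jz^5_j$. Summing over $b$ gives $2^{-2N}(2z^4_j+2z^5_j+16z^6_j-9)/4$. So the third equation holds as well.

Conversely, take a solution of~\eqref{eq:system}. Let class $j$ have mass $2^{-N}$ and be the product of three independent factors. The first two are bits that determine $Z$ and~$A$, and are true with probabilities $z_j$ and~$z^4_j$. The third is the space given by Lemma~\ref{lem:euclid} for the distribution on $\{0,1\}$ with $\rho(1)=z^5_j$. Let $R$ relate two elements of the class iff $c$ takes value~$1$ on their third components. Then all requirements hold.
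\end{proof}

The two lemmas combine to give our first main result.

\begin{theorem}[Complexity of two-variable probability logic]\label{thm:main}
Let the strict one-step satisfiability problem of $\Lambda$ be in \ExpTime, and let $T$ not be constantly empty. Then satisfiability in $\FOw(\Lambda)$ is \NExpR-complete. In particular, it is in \ExpSpace.
\end{theorem}

The assumption on $T$ only guarantees that every non-empty set carries a coalgebra structure.

\begin{example}
The theorem applies to the modality-free logic, which we denote by~$\FOw$. It also applies to the extensions of $\FOw$ with Presburger modalities over multigraphs and with polynomial inequalities over transition probabilities. In the latter logic, each element may impose arbitrary polynomial constraints on its own distribution~$\gamma(a)$, together with linear ones on the shared distribution~$\mu$.
\end{example}

\section{The Boundary of Decidability}\label{sec:boundary}

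Linearity entered our proof at a single point, in Lemma~\ref{lem:avg}, where constraints had to be preserved by averaging. We now show that no other proof can do without it.

\subsection{Nonlinear Constraints}

For a semialgebraic set $S\subseteq[0,1]^k$, let $\FOw[S]$ be the extension of $\FOw$ with the $x$-formulae $S_y(\phi_1,\dots,\phi_k)$ and the corresponding $y$-formulae. Such a formula holds at $a$ iff $(\mu(\Sem{\phi_1}_a),\dots,\mu(\Sem{\phi_k}_a))\in S$.

The undecidability proof has two ingredients. The first is that every non-semilinear $S$ allows squaring up to a controlled error.

\begin{lemma}\label{lem:square}
Suppose that $S$ is not semilinear. Then there are rationals $C,\tau_0>0$ and a finite system $B(s,u,\tau,v)$ of inequalities, affine in $(s,u,v)\in\Real^{2+k}$, whose coefficients are polynomials in $\tau$ over the real algebraic numbers, with the following properties. For all $0<\tau\le\tau_0$, $s\in[-1,1]$ and $u\in[0,1]$:
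\begin{enumerate}
\item if $u=s^2$, then $B$ has a solution $v\in S$ and a solution $v'\in[0,1]^k\setminus S$;
\item if $B$ has a solution $v\in S$ and a solution $v'\notin S$, then $|u-s^2|\le C\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find a system with real coefficients. Indeed, (1) and (2) are first-order properties of finitely many coefficients, so we can then pass to algebraic ones.

Let $H$ be an affine subspace of least dimension such that $S\cap H$ is not semilinear. Working inside~$H$, let $\partial$ be the boundary of $S\cap H$, and let $P$ be the interior of the polytope $H\cap[0,1]^k$. We claim that $\partial\cap P$ is not covered by finitely many hyperplanes of~$H$. Otherwise all of $\partial$ would be so covered. Membership in $S$ would then be constant on each open cell of the arrangement, and $S$ would be semilinear on each of the hyperplanes by the minimality of~$H$. So $S\cap H$ would be semilinear.

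The set $\partial\cap P$ is definable over the reals and has empty interior in~$H$. By semialgebraic stratification~\cite[Section~9.1]{BCR}, it has a dense subset that is a finite union of connected analytic submanifolds, each open in $\partial$ and of smaller dimension than~$H$. By the claim, one of these is not contained in an affine subspace of its own dimension. It therefore has a point with non-zero second fundamental form. We take this point as the origin. We can then choose affine coordinates $z\in\Real^d\times\Real^e$ on $H$ such that, near the origin, $\partial$ is the graph of an analytic map $F$ from a neighbourhood of $0\in\Real^d$ to $\Real^e$ with
\[
F(0)=0,\qquad F'(0)=0,\qquad F_1(t,0,\dots,0)=t^2+O(t^3).
\]
For a sufficiently large constant $C_0$, let $B$ state that $v$ lies in $H$ and has coordinates $z$ in the box
\[
|z_1-\tau s|\le\tau^3,\quad|z_r|\le\tau^3\ \ (1<r\le d),\quad|z_{d+1}-\tau^2u|\le C_0\tau^3,\quad|z_r|\le\tau\ \ (r>d+1).
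\]
For small~$\tau$, this box lies in $P$ and in the neighbourhood where $\partial$ is the graph of~$F$.

If $u=s^2$, then the point of the graph over $(\tau s,0,\dots,0)$ lies in the interior of the box. Since this point is in~$\partial$, the box meets both $S$ and its complement. This proves~(1). For~(2), the segment from $v$ to $v'$ lies in the box and contains a point $z\in\partial$. As $F$ is Lipschitz near~$0$, we have $z_{d+1}=F_1(z_1,\dots,z_d)=\tau^2s^2+O(\tau^3)$. Hence $|u-s^2|=O(\tau)$, uniformly in $s$ and~$u$.
\end{proof}

The second ingredient is an extremal inequality that detects integers from second moments of degrees. For an asymmetric relation $L$ on~$D$, we call $a,b$ \emph{tied} if neither $L(a,b)$ nor $L(b,a)$ holds. The \emph{score} of $a$ is
\[
s(a)=\mu(\{b\mid L(a,b)\})-\mu(\{b\mid L(b,a)\}).
\]

\begin{lemma}\label{lem:integer}
Let $L$ be an asymmetric relation on $(D,\mu)$ such that, for each element, the set of elements tied with it has the same mass~$\delta$. Then $\delta>0$. If $\Ex s^2\ge(1-\delta^2)/3-\epsilon$, then there is an integer $n$ with $|1/\delta-n|\le12\epsilon/\delta^3$.
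\end{lemma}

\begin{proof}
Every element is tied with itself, so $\delta>0$. Let $\sigma(a,b)$ be $1$ if $L(a,b)$, $-1$ if $L(b,a)$, and $0$ otherwise. Draw $a,b,c$ independently from~$\mu$. Put $Z=\sigma(a,b)+\sigma(b,c)+\sigma(c,a)$, and let $J$ be the number of ties among the pairs $(a,b),(b,c),(c,a)$. Then
\[
\Ex Z^2=3(1-\delta)-6\,\Ex s^2,\qquad\Ex J=3\delta,\qquad\Ex\tbinom J2=3\delta^2.
\]
The function $f(J)=1-J+\frac23\binom J2$ takes the values $1,0,-\frac13,0$ for $J=0,1,2,3$. We have $Z^2\ge1$ if $J=0$, and $Z^2=1$ if $J=2$. So $Z^2-f(J)$ is non-negative, and equals $\frac43$ if $J=2$. Consequently,
\[
\tfrac43\Pr(J=2)\le\Ex(Z^2-f(J))=2-2\delta^2-6\,\Ex s^2\le6\epsilon.
\]

Let $K$ be the operator on $L^2(\mu)$ whose kernel is $1/\delta$ on tied pairs and $0$ elsewhere. It is a self-adjoint Hilbert--Schmidt operator and a Markov operator, so its eigenvalues $\theta$ lie in $[-1,1]$. Counting with multiplicities, we have
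\[
\sum\theta^2=\tr K^2=1/\delta,\qquad\sum\theta^3=\tr K^3=\Pr(J=3)/\delta^3.
\]
Since $\Pr(J=2)+3\Pr(J=3)=\Ex\binom J2=3\delta^2$, we obtain
\[
\sum\theta^2(1-\theta)=\frac{\Pr(J=2)}{3\delta^3}\le\frac{3\epsilon}{2\delta^3}.
\]
Let $n$ be the number of eigenvalues greater than~$\frac12$. For these, $1-\theta^2\le8\theta^2(1-\theta)$. For the others, $\theta^2\le2\theta^2(1-\theta)$. Hence $|\sum\theta^2-n|\le8\sum\theta^2(1-\theta)\le12\epsilon/\delta^3$.
\end{proof}

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Let $S\subseteq[0,1]^k$ be semialgebraic. Satisfiability in $\FOw[S]$ is decidable if and only if $S$ is semilinear.
\end{theorem}

\begin{proof}
If $S$ is semilinear, then it is a Boolean combination of half-spaces with real algebraic coefficients. So $S_y(\phi_1,\dots,\phi_k)$ is a Boolean combination of constraints with such coefficients. Lemmas~\ref{lem:avg} and~\ref{lem:real} apply to these constraints without change, and the systems of inequalities arising in Lemma~\ref{lem:upper} remain decidable.

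Now suppose that $S$ is not semilinear, and fix $B,C,\tau_0$ as in Lemma~\ref{lem:square}. Each of the finitely many algebraic numbers in $B$ can be represented as $q+w(A(x))$, with $q$ an integer and $A$ a fresh unary predicate. Its value is fixed by a polynomial equation and an isolating interval.

Let $p\in\mathbb Z[X_1,\dots,X_r]$ have degree $h\ge1$, and let $M$ be the sum of the absolute values of its coefficients. We construct a formula that is satisfiable iff $p$ has a zero in the positive integers. Choose a rational $0<\tau_1\le\tau_0$ such that $12CMh2^h\tau_1<1$. For $i=1,\dots,r$, take fresh binary predicates $L_i$, $U_i$, $V_{i1},\dots,V_{ik}$, $V'_{i1},\dots,V'_{ik}$. We abbreviate
\begin{gather*}
\mathsf{tie}_i=\neg L_i(x,y)\land\neg L_i(y,x),\qquad\delta_i=w(\mathsf{tie}_i),\qquad\Delta=\delta_1\cdots\delta_r,\qquad\tau=\tau_1\Delta^{h+3},\\
s_i=w_y(L_i(x,y))-w_y(L_i(y,x)),\qquad u_i=w_y(U_i(x,y)).
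\end{gather*}
Let $v_i$ be the tuple of the terms $w_y(V_{il}(x,y))$, and $v'_i$ the tuple of the terms $w_y(V'_{il}(x,y))$. Our formula consists of the definitions of the algebraic numbers, the equation
\[
\Delta^h\,p(1/\delta_1,\dots,1/\delta_r)=0,
\]
whose left-hand side is a polynomial in the~$\delta_i$, and the following conjuncts for each~$i$:
\begin{gather*}
\forall x\forall y.\,\neg(L_i(x,y)\land L_i(y,x)),\qquad\forall x.\,w_y(\mathsf{tie}_i)=\delta_i,\qquad w(U_i(x,y))=(1-\delta_i^2)/3,\\
\forall x.\,\bigl(S_y(V_{i1}(x,y),\dots,V_{ik}(x,y))\land\neg S_y(V'_{i1}(x,y),\dots,V'_{ik}(x,y))\bigr),\\
\forall x.\,\bigl(B(s_i,u_i,\tau,v_i)\land B(s_i,u_i,\tau,v'_i)\bigr).
\end{gather*}
This is a formula of $\FOw[S]$ because $\tau$ is a global term.

Take a model. We have $0<\delta_i\le1$, and so $0<\tau\le\tau_0$. By Lemma~\ref{lem:square}(2), $|u_i-s_i^2|\le C\tau$ holds at every element. Hence $\Ex s_i^2\ge(1-\delta_i^2)/3-C\tau$. Lemma~\ref{lem:integer} yields integers $n_i$ with
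\[
|1/\delta_i-n_i|\le12C\tau/\delta_i^3\le12C\tau_1\Delta^h<1.
\]
Thus both $n_i$ and $1/\delta_i$ lie in $[1,2/\Delta]$. Since $p(1/\delta_1,\dots,1/\delta_r)=0$, it follows that
\[
|p(n_1,\dots,n_r)|\le Mh\,(2/\Delta)^{h-1}\cdot12C\tau_1\Delta^h<1.
\]
So $(n_1,\dots,n_r)$ is a zero of~$p$.

Conversely, let $p(n_1,\dots,n_r)=0$ with all $n_i\ge1$. Take the domain $\prod_i\{1,\dots,n_i\}\times\Omega$, with uniform distributions on the first $r$ factors and a finite space $\Omega$ still to be chosen. Let $L_i(a,b)$ hold iff $a_i<b_i$. Then $\delta_i=1/n_i$ and $s_i(a)=(n_i+1-2a_i)/n_i$, and so $\Ex s_i^2=(1-\delta_i^2)/3$. For each $i$ and each value of~$a_i$, put $u_i=s_i^2$ and choose $v_i,v'_i$ by Lemma~\ref{lem:square}(1). These choices, together with the algebraic constants, involve finitely many numbers in $[0,1]$. Choose $\Omega$ so that it contains an event of each of these probabilities. Let $U_i(a,b)$ hold iff the $\Omega$-component of $b$ lies in the event for $u_i(a)$, and interpret the other fresh predicates likewise. This is a model of the formula.
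\end{proof}

\begin{example}
Take $S=\{(q_1,q_2,q_3)\in[0,1]^3\mid q_1=q_2q_3\}$. Then $S_y(\phi\land\phi',\phi,\phi')$ says that $\phi$ and $\phi'$ are independent, as seen from~$x$. By the theorem, this single operator makes the logic undecidable. It is harmless if one of the two events does not depend on~$x$ (Example~\ref{ex:prod}), or if it refers to transition probabilities instead of~$\mu$ (Theorem~\ref{thm:main}).
\end{example}

\subsection{Equivalence Relations}

The other syntactic restrictions of our logic are also necessary. Lifting any of them makes an equivalence relation definable.

\begin{proposition}
Satisfiability is undecidable in each of the extensions of $\FOw$ with (a)~equality, (b)~a third variable, and (c)~equations $w_y(\phi)=w_x(\phi')$ between a term depending on $x$ and a term depending on~$y$.
\end{proposition}

\begin{proof}
In case (a), let $E$ be the formula $x=y$. In case (b), let $E$ be an atom $R(x,y)$, and add the axioms of an equivalence relation for~$R$. In case (c), let $E$ be $w_y(R(x,y))=w_x(R(y,x))$. In each case $E$ defines an equivalence relation. Moreover, $E$ can be made the identity on $\{1,\dots,n\}$ with the uniform distribution; in case (c), take $R$ to be~$\le$.

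Given $p\in\mathbb Z[X_1,\dots,X_r]$ of degree~$h$, put $\epsilon=w(E)$ and $\alpha_i=w(A_i(x))$, and require
\[
\forall x.\,w_y(E)=\epsilon,\qquad\textstyle\bigwedge_i\forall x\forall y.\,(E\land A_i(x)\to A_i(y)),\qquad\epsilon^hp(\alpha_1/\epsilon,\dots,\alpha_r/\epsilon)=0.
\]
In a model, all classes have mass $\epsilon>0$ and each $A_i$ is a union of classes. So the $\alpha_i/\epsilon$ form a zero of $p$ in the non-negative integers. Conversely, such a zero $(n_1,\dots,n_r)$ gives a model on a sufficiently large set $\{1,\dots,n\}$, with $|A_i|=n_i$.
\end{proof}

\section{Finite Models}\label{sec:finite}

The models built in Lemma~\ref{lem:real} are infinite when Euclid's algorithm fails to terminate. For linear formulae, irrationality is precisely the obstacle to finite models.

\begin{lemma}\label{lem:rational}
A linear formula has a finite model iff it has a finite model with rational masses, iff it has a rational block model with $2^{O(|\phi_0|^2)}$ blocks.
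\end{lemma}

\begin{proof}
Take a finite model, and fix its relations and the types of its elements. This fixes all sets $\Sem{\phi}_a$ for $\Sigma$-formulae~$\phi$. The requirement that every constraint in $\Sigma$ keeps its truth value at every element is then a finite system of strict and weak linear inequalities in the masses, with rational coefficients. We add the conditions for being a distribution. The system has a real solution, and hence a rational one. By induction on formulae, replacing $\mu$ with this solution preserves all types. The other implications are given by Lemmas~\ref{lem:avg} and~\ref{lem:real}.
\end{proof}

For instance, the formula at the end of Example~\ref{ex:prod} is satisfiable but has no finite model. Recall that \emph{Hilbert's tenth problem over $\Rat$} asks whether a given integer polynomial has a rational zero.

\begin{theorem}\label{thm:finite}
Finite satisfiability of linear formulae is many-one equivalent to Hilbert's tenth problem over~$\Rat$.
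\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rational} and the proof of Lemma~\ref{lem:upper}, finite satisfiability of $\phi_0$ is expressed by a computable existential sentence over the ordered field~$\Rat$. Such a sentence reduces to a single polynomial equation in the usual way: we express non-negativity by sums of four squares, disequations by inverses, disjunction by products, and conjunction by sums of squares.

Conversely, $p\in\mathbb Z[X_1,\dots,X_r]$ has a rational zero iff there are rationals $z_0,\dots,z_{2r}\in[0,1]$ with $z_0>0$ and
\[
p\bigl((z_1-z_{r+1})/z_0,\dots,(z_r-z_{2r})/z_0\bigr)=0.
\]
Clear denominators, and introduce new variables for all monomials and their partial products. This gives a system over $[0,1]$ consisting of $z_0>0$, one linear equation, and equations $z_az_b=z_c$. Represent $z_a$ by $w_y(Z_a(y))$ for a unary predicate~$Z_a$, and each product equation by $\mathsf{Prod}(Z_a,Z_b,Z_c)$ from Example~\ref{ex:prod}. The resulting formula is linear.

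If it has a finite model, then it has one with rational masses by Lemma~\ref{lem:rational}, and this yields a rational solution. Given a rational solution, take the product of the following independent factors. For each variable~$z_a$, there is a bit that determines $Z_a$ and is true with probability~$z_a$. For each equation $z_az_b=z_c$, there is the finite space given by Lemma~\ref{lem:euclid} for $\rho(1)=z_b$, and its map $c$ defines the fresh relation in $\mathsf{Prod}(Z_a,Z_b,Z_c)$. This is a finite model.
\end{proof}

\section{Conclusions}

We have determined which semialgebraic constraints on statistical probabilities can be added to two-variable logic without losing decidability. Linear constraints can, together with nominals, polynomials in global probabilities, and coalgebraic modalities, and the resulting logic is \NExpR-complete. Every non-semilinear constraint makes this logic undecidable. The behaviour of the logic follows that of polynomial equations over three number systems: satisfiability is governed by the reals, finite satisfiability of linear formulae by the rationals, and the undecidable extensions by the integers.

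Our results concern discrete distributions. Over atomless measures, the undecidability proof for equality breaks down, and it remains to be seen whether equality and counting quantifiers can be admitted there. Moreover, the proof of the dichotomy relies on unguarded formulae and on absolute probabilities. We leave open the complexity of the intermediate logic that has converse modalities and polynomial inequalities between conditional probabilities only.

\end{document}
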